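\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ox}{\vec{x}}
\newcommand{\oom}{\vec{\omega}}
\DeclareMathOperator{\Der}{Der}
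\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Qcoh}{Qcoh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}

\begin{document}
\title[Connections for weighted projective curves]{Connections for weighted projective curves and deformed preprojective algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Crawley-Boevey showed that on a complex weighted projective line, the sheaves with connection perpendicular to a rigid vector bundle are the modules for a deformed preprojective algebra, provided the perpendicular category has no nonzero projective-injective object. We remove these hypotheses and compute the weight. On a weighted projective curve of any genus, in any characteristic, the conclusion holds for every perpendicular category which is a module category. We also prove a version, with an explicit quiver, for every wide subcategory of coherent sheaves which is a length category.
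\end{abstract}
\maketitle

\section{Introduction}
Let $\XX$ be a weighted projective curve over an algebraically closed field $K$. It is given by a smooth connected projective curve $X$ of genus $g$, a finite set $D\subset X$, and a weight $w_a\ge 1$ for each $a\in D$. A vector bundle $\E$ on $\XX$ amounts to a vector bundle $E$ on $X$ with a descending flag of $w_a$ steps in the fibre at each $a\in D$, see \cite{GL,L}. Given scalars $\zeta_{as}$ ($a\in D$, $1\le s\le w_a$), a $\zeta$-connection on $\E$ is a logarithmic connection on $E$ whose residue at $a$ preserves the flag and acts as $\zeta_{as}$ on its $s$th quotient \cite{CBipb}. If this quotient has dimension $n_{as}$, we set
\[
\deg_\zeta \E = \deg E + \sum_{a,s} \zeta_{as} n_{as} \in K.
\]
This extends to an additive function on the category $\Coh\XX$ of coherent sheaves.

For $X=\PP^1$ and $K=\C$, Crawley-Boevey defined $\zeta$-connections on all coherent sheaves and proved the following \cite[Theorem 5.1]{CBcw}. Let $\F\neq 0$ be a vector bundle with $\Ext^1(\F,\F)=0$. By H\"ubner and Lenzing \cite{HL}, the coherent sheaves perpendicular to $\F$ are the finite-dimensional modules for a finite-dimensional hereditary algebra $A$. If $A$ has no nonzero projective-injective module, then these sheaves, equipped with a $\zeta$-connection, are the finite-dimensional modules for a deformed preprojective algebra $\Pi^\lambda(A)$, for some unspecified $\lambda$. This is an ingredient in the solution of the Deligne-Simpson problem by Crawley-Boevey and Hubery \cite{CBHu}.

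We show that the conditions on the genus, the characteristic, the self-extensions and the projective-injectives can all be dropped, and we determine $\lambda$. For a set $\cF$ of coherent sheaves, form the perpendicular category among quasi-coherent sheaves,
\[
\cF^\perp = \{ \E\in\Qcoh\XX \mid \Hom(\F,\E)=\Ext^1(\F,\E)=0 \text{ for all } \F\in\cF\}.
\]
Theorem~\ref{t:perp} says that whenever $\cF^\perp$ is a module category, there is a quasi-free algebra $A$ such that $\cF^\perp$ is equivalent to $\Mod(A)$, and its objects with a $\zeta$-connection form a category equivalent to $\Mod(\Pi^\lambda(A))$. The weight $\lambda$ comes from a class representing $\deg_\zeta$ under the Euler form. This applies to $\cF=\{\F\}$ for every nonzero vector bundle $\F$, and then $A$ is finitely generated.

Theorem~\ref{t:wide} dispenses with perpendicularity. It applies to any wide subcategory of $\Coh\XX$ which is a length category, for example the semistable bundles of a given slope. If $Q$ is the Ext-quiver of the simple objects $\bS_i$ of this subcategory, then its objects with a $\zeta$-connection are the finite-dimensional representations of $\Pi^\lambda(Q)$ which are nilpotent on $Q$, where
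\[
\lambda_i = \deg_\zeta \bS_i.
\]
In each theorem the hypothesis is necessary for the underlying sheaves to form a category of modules of the stated kind.

The closest earlier work, besides \cite{CBcw}, is as follows. For unweighted curves, the realization of $\{\F\}^\perp$ as a module category is found in Rizzardo and Van den Bergh \cite[\S4]{RV}, and we claim no novelty for the properties of $A$ in that case. The description of wide subcategories by quivers is due to Elagin and Lunts \cite{EL,E}. Differential operators on a smooth affine curve were identified with a deformed preprojective algebra in \cite{CBconze}. Section~\ref{s:double} is a global and weighted form of this; for double derivations as kernels and the role of half-forms, compare \cite{BC}. Our strategy is suggested by Keller's theorem that Calabi-Yau completion is compatible with localization \cite{K}, see also \cite{KM}, and the last step in the proof of Theorem~\ref{t:perp} is taken from \cite{CBcw}. According to \cite{CBHu}, Hubery's thesis \cite{H} clarifies and improves \cite{CBcw} for weighted projective lines. We have not been able to consult it, so there may be some overlap in the case of a rigid bundle in genus zero.

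\section{Weighted curves via orders}
Categories and functors are $K$-linear, and unadorned tensor products of vector spaces are over $K$. We use $t$-connections, for a fixed $t\in K$, so the Leibniz rule is $\nabla(fe)=f\nabla(e)+t\,e\otimes df$. The introduction concerns $t=1$, while $t=0$ gives Higgs fields. For $a\notin D$ put $w_a=1$ and $\zeta_{a1}=0$. Define $\zeta_{as}$ for all $s\in\Z$ by
\begin{equation}\label{e:shift}
\zeta_{a,s+w_a}=\zeta_{as}+t.
\end{equation}
We enlarge $D$ whenever convenient, so the local notation below is available at any point. Thus we may suppose that $X$ is covered by affine open sets $U_a$ ($a\in D$) with $U_a\cap D=\{a\}$, and that the ideal $\mathfrak m$ of $a$ in $\OO(U_a)$ has a generator $z$ with $dz$ nowhere zero. We write $\partial=d/dz$, and omit the subscript $a$ when the point is fixed.

As in \cite{L,CBcw}, a quasi-coherent sheaf $\E$ on $\XX$ is a quasi-coherent sheaf $E$ on $X$ together with, for each $a\in D$, a sequence of $\OO(U_a)$-modules $E_s$ ($s\in\Z$) and maps $\phi:E_{s+1}\to E_s$, such that $E_0=E(U_a)$, $E_{s+w}=\mathfrak m\otimes E_s$, and $\phi^w$ is the natural map.

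We use the following standard facts, see \cite{GL,AK,E}. The category $\Qcoh\XX$ is a locally noetherian Grothendieck category with $\Ext^2=0$. For coherent $\F$, the functors $\Hom(\F,-)$ and $\Ext^1(\F,-)$ commute with filtered colimits. They are finite-dimensional on $\Coh\XX$, giving the Euler form $\langle-,-\rangle$, and there is Serre duality $\Ext^1(\F,\E)\cong\Hom(\E,\F(\oom))^*$. An indecomposable coherent sheaf is either torsion or a vector bundle. Let $\bS_{as}$ be the simple sheaf at $a$ with $E_s=K$. The Grothendieck group $K_0(\XX)$ of $\Coh \XX$ is generated by the line bundles, and also by $\OO$ and the $\bS_{as}$.

A \emph{$\zeta$-connection} on $\E$ consists of $K$-linear maps $\delta_s:E_s\to E_{s+1}$, for each $a\in D$ and $s\in\Z$, satisfying
\begin{equation}\label{e:conn}
\begin{aligned}
\delta_s(fe) &= f\delta_s(e)+t\,\partial(f)\,\phi^{w-1}(z\otimes e) \qquad (f\in\OO(U_a)),\\
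\delta_s\phi &= \phi\delta_{s+1}+(\zeta_{s+2}-\zeta_{s+1}),\\
\delta_{s+w}(z\otimes e) &= z\otimes\delta_s(e),
\end{aligned}
\end{equation}
such that the $t$-connections $\nabla=(\phi\delta_0+\zeta_1)\,dz/z$ on $E$ agree on overlaps. For a vector bundle the maps $\phi$ are inclusions and $\delta_s=z\nabla_\partial-\zeta_{s+1}$, so this is the notion in the introduction. For $t=1$ these are the equations for a section of the sequence $\cB_\zeta(\E)$ of \cite[\S3]{CBcw}. (There the subscript $s$ of $\zeta$ is reduced modulo $w$. It has to be read with the shift \eqref{e:shift}, as one sees by comparing the case $f=z$ of the first equation with the other two.)

For coherent $\E$, let $n_{as}$ be $\dim\Coker\phi-\dim\Ker\phi$ for $\phi:E_s\to E_{s-1}$, and define
\[
\deg_\zeta\E=t\deg E+\sum_a\sum_{s=1}^{w_a}\zeta_{as}n_{as}.
\]
This is additive, with $\deg_\zeta\OO=\sum_a\zeta_{a1}$ and $\deg_\zeta\bS_{as}=\zeta_{a,s+1}-\zeta_{as}$. We fix a class $\xi\in K\otimes_\Z K_0(\XX)$ such that
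\begin{equation}\label{e:xi}
\langle\xi,\E\rangle=\deg_\zeta\E\qquad(\E\in\Coh\XX).
\end{equation}
To see that one exists, note that $\mathcal{H}om(\OO(\sum r_a\ox_a),\E)$ is a sheaf on $X$ with sections $E_{r_a}$ over $U_a$. Hence $\langle\OO(\sum r_a\ox_a),\bS_{as}\rangle$ is $1$ if $r_a\equiv s \pmod{w_a}$ and $0$ otherwise, so
\[
t[\OO]+\sum_a\sum_{s=1}^{w_a-1}(\zeta_{a,s+1}-\zeta_{as})\big([\OO(s\ox_a)]-[\OO]\big)
\]
satisfies \eqref{e:xi} on simple sheaves. Correct its value on $\OO$ by adding a multiple of $[\bS_{b0}]$ with $b\notin D$, which pairs to $0$ with simple sheaves and to $-1$ with $\OO$.

Let $\V=\V_1\oplus\dots\oplus\V_n$ be a sum of line bundles $\V_p=\OO(\sum_a r_{pa}\ox_a)$. We call $\V$ a \emph{frame} if for each $a$ the $r_{pa}$ meet all residue classes modulo $w_a$, and we are given an expression $\xi=\sum_p c_p[\V_p]$ with $c_p\in K$. Clearly frames exist, and pairing with $\bS_{b0}$ shows that $\sum_p c_p=t$.

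Fix a frame, and write $M_n$ for the algebra of $n\times n$ matrices over $K(X)$. Then $\cH=\mathcal{E}nd(\V)^{op}$ is a sheaf of hereditary orders in $M_n$, with $\OO$-basis over $U_a$
\[
h_{pq}=z^{m_{pq}}e_{pq},\qquad m_{pq}=\lceil (r_p-r_q)/w\rceil .
\]
By Morita equivalence, $\mathcal{H}om(\V,-)$ identifies $\Qcoh\XX$ with the category of quasi-coherent left $\cH$-modules. Thus $\V$ becomes $\cH$, and $\Hom(\V,-)$ becomes the global section functor $\Gamma$. We put $c=\sum_p c_pe_{pp}\in\Gamma\cH$.

Make $\cD=M_n\oplus M_n\partial$ into an $M_n$-bimodule using the obvious left action and
\[
(\sigma\partial)h=\sigma h\,\partial+t\,\sigma\,\partial(h).
\]
It does not depend on the choice of the rational vector field $\partial$. Let $\cB\subset\cD$ be the sheaf which over $U_a$ is the left $\OO$-module spanned by $\cH$ and the elements
\[
b_{pq}=z^{m'_{pq}}e_{pq}(z\partial-\zeta_{r_q+1}),\qquad m'_{pq}=\lceil (r_p-r_q-1)/w\rceil .
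\]
Away from $D$ it consists of all matrices over $\OO\oplus\OO\partial$. The quotient $\cT=\cB/\cH$ is the subsheaf of $M_n\partial$ with basis $z^{m'_{pq}+1}e_{pq}\partial$.

\begin{pro}\label{p:retract}
The sheaf $\cB$ is an $\cH$-sub-bimodule of $\cD$, locally projective as a right module. The $\zeta$-connections on $\E\in\Qcoh\XX$ correspond functorially to the retractions of $\E\to\cB\otimes_\cH\E$.
\end{pro}

\begin{proof}
Work over $U_a$. As the $r_p$ meet all residue classes, by Morita equivalence we may let the indices run over $\Z$, with $r_p=p$. Then $\cH$ is generated by the $\OO e_{ss}$, the elements $e_{s,s+1}$ acting as $\phi$, and the elements $ze_{s+w,s}$ acting as $z\otimes-$, together with their inverses $z^{-1}e_{s,s+w}$. Moreover
\[
\cB e_{ss}=\cH e_{ss}\oplus\cH b_{s+1,s},\qquad \cH b_{s+1,s}\cong\cH e_{s+1,s+1}.
\]
The elements $b_{s+1,s}=e_{s+1,s}(z\partial-\zeta_{s+1})$ satisfy the relations \eqref{e:conn} in $\cD$, the last one by \eqref{e:shift}. These relations give their right multiples by the generators of $\cH$, so $\cB$ is a bimodule. It is right projective because $\cT$ is a lattice over a hereditary order.

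A retraction is the same as a bimodule map from $\cB$ to the $K$-linear endomorphisms of $\bigoplus_s E_s$ which extends the action of $\cH$. A left module map of this kind is given by arbitrary images $\delta_s:E_s\to E_{s+1}$ of the $b_{s+1,s}$, and it is right linear exactly when \eqref{e:conn} holds. Away from $a$ it is determined by the action of $\partial$, which is $\nabla_\partial$, so the patching conditions agree.
\end{proof}

\section{Connections and double derivations}\label{s:double}
Let $\cR=\cH\boxtimes\cH^{op}$, a sheaf of algebras on $X\times X$. The bimodules $\cH$, $\cT$ and $\cB$ are killed by the square of the ideal of the diagonal $\Delta_X$, and we regard them as coherent $\cR$-modules. Let $\cI$ be the kernel of the multiplication map $\cR\to\cH$.

The module $\cI$ is locally projective. Indeed, a simple module for the stalk of $\cR$ at $(a,a)$ is a tensor product of two simple modules of projective dimension one, so modules of finite length have projective dimension at most two. Applying this to $\cH/z\cH$, we see that $z$ acts surjectively on $\Ext^2(\cH,N)$ for any finitely generated module $N$ over this stalk. Thus $\Ext^2(\cH,N)=0$ by Nakayama's lemma.

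For a coherent locally projective $\cR$-module $\cG$, let $\cG^\vee$ be $\mathcal{H}om_\cR(\cG,\cR)$, made into a left module using the anti-automorphism $h\otimes h'\mapsto h'\otimes h$, which covers the interchange of the factors of $X\times X$. There is an inclusion $\cR=\cR^\vee\subset\cI^\vee$.

\begin{thm}\label{t:pushout}
The inclusion $\cH\to\cB$ is the pushout of $\cR\to\cI^\vee$ along the map $\cR\to\cH$ sending $h\otimes h'$ to $hch'$.
\end{thm}

\begin{proof}
We first describe $\cI^\vee$ at a point $(a,a)$. Let $z_1,z_2$ be the pullbacks of $z$, so $z_2-z_1$ is a local equation for $\Delta_X$. The left ideal $\cI$ is generated by the $h\otimes1-1\otimes h$, and it is generically equal to $\cR$. Hence $\cI^\vee$ consists of the rational sections $\kappa$ of $\cR$ with $\kappa(h\otimes1-1\otimes h)\in\cR$ for all $h\in\cH$. Taking $h=z$ shows that $(z_2-z_1)\kappa\in\cR$. The condition then says that the restriction $\sum\rho'\otimes\rho''\in\cH\otimes_\OO\cH$ of $(z_2-z_1)\kappa$ to $\Delta_X$ satisfies $\sum\rho'h\otimes\rho''=\sum\rho'\otimes h\rho''$. The solutions in $M_n\otimes_{K(X)}M_n$ are
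\[
\sum_{p,q}\sigma_{pq}\sum_l e_{pl}\otimes e_{lq}\qquad(\sigma\in M_n).
\]
We call $\sigma\partial$ the \emph{symbol} of $\kappa$. It is independent of $z$. Now
\begin{equation}\label{e:ceil}
m_{pq}\le m_{pl}+m_{lq}\le m'_{pq}+1,
\end{equation}
with equality on the right if $r_l\equiv r_q+1 \pmod w$, which holds for some $l$. Thus a solution lies in $\cH\otimes_\OO\cH$ if and only if $\sigma\partial\in\cT$, and the symbol is an isomorphism $\cI^\vee/\cR\to\cT$. If $r_p\equiv r_q+1$, all terms in \eqref{e:ceil} are equal, so
\[
\kappa_{pq}=(z_2-z_1)^{-1}\sum_l h_{pl}\otimes h_{lq}
\]
belongs to $\cI^\vee$ and has symbol $h_{pq}\partial$. By the case of equality just noted, these symbols generate $\cT$ as a left $\cH$-module. Hence $\cR$ and the $\kappa_{pq}$ generate $\cI^\vee$.

Next we choose two differential forms. Let $\Theta=\OO_X(\sum d_a a)$ be a line bundle with $H^0=H^1=0$, so $\sum d_a=g-1$. By the K\"unneth formula $\Theta\boxtimes(\Omega^1_X\otimes\Theta^{-1})$ has no cohomology. Its twist by $\Delta_X$ restricts to $\OO_X$ on the diagonal, so has a global section $\gamma$ restricting to $1$. This is the Szeg\H{o} kernel. Near $(a,a)$ we have
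\[
\gamma=(z_2/z_1)^{d_a}\Big(\frac1{z_2-z_1}+\text{a regular function}\Big)dz_2 .
\]
Put $\epsilon_a(s)=\sum_l c_l\lceil (r_{la}-s)/w_a\rceil$. By \eqref{e:xi},
\[
\epsilon_a(s-1)-\epsilon_a(s)=\langle\xi,\bS_{as}\rangle=\zeta_{a,s+1}-\zeta_{as},
\]
so $\epsilon_a(s)+\zeta_{a,s+1}$ is independent of $s$. By \eqref{e:xi} and the Riemann-Roch theorem,
\[
\sum_a\zeta_{a1}=\langle\xi,\OO\rangle=t(1-g)-\sum_a\epsilon_a(0).
\]
Thus the scalars $\epsilon_a(0)+\zeta_{a1}+td_a$ have sum zero. It follows that there is a rational $1$-form $\eta$ on $X$, with at most simple poles, such that
\begin{equation}\label{e:eta}
\epsilon_a(s)+td_a+\Res_a\eta=-\zeta_{a,s+1}\qquad(a\in X,\ s\in\Z).
\end{equation}

For a section $\kappa=\sum\kappa'\otimes\kappa''$ of $\cI^\vee$ with symbol $\sigma\partial$, let $\kappa_c=\sum\kappa'c\kappa''$, a matrix of rational functions on $X\times X$. Define
\[
\Psi(\kappa)=\sigma\partial+\res(\kappa_c\gamma)+\eta(\partial)\sigma\in\cD .
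\]
Here $\res$ is the residue along the diagonal in the second variable. It is the coefficient of $(z_2-z_1)^{-1}dz_2$ in the Laurent expansion over the function field of the first factor, and it does not depend on $z$. Since $\tr c=t$, the expansion of $\kappa_c\gamma$ begins with $t\sigma(z_2-z_1)^{-2}dz_2$. Therefore, for $h,h'\in\cH$,
\[
\res((h\kappa h')_c\gamma)=h\res(\kappa_c\gamma)h'+t\,h\sigma\,\partial(h'),
\]
which shows that $\Psi$ is a bimodule map. Also $\Psi(h\otimes h')=hch'$. Finally
\[
(\kappa_{pq})_c=\frac{z_1^{m_{pq}}e_{pq}}{z_2-z_1}\sum_l c_l(z_2/z_1)^{m_{lq}},
\]
so by \eqref{e:eta} we have, modulo $\cH$,
\[
\Psi(\kappa_{pq})\equiv z^{-1}h_{pq}\big(z\partial+\epsilon_a(r_q)+td_a+\Res_a\eta\big)=b_{pq}.
\]
Thus $\Psi$ maps $\cI^\vee$ to $\cB$, extends the given map $\cR\to\cH$, and induces an isomorphism $\cI^\vee/\cR\to\cB/\cH$. This proves the theorem.
\end{proof}

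\section{Bounded classes of sheaves}\label{s:bounded}
Fix a finite map $X\to\PP^1$. It gives an ample line bundle $\OO_X(1)$ with sections $u,v$ having no common zero, and hence exact sequences
\begin{equation}\label{e:koszul}
0\to\E(m-1)\to\E(m)^2\to\E(m+1)\to0.
\end{equation}

Let $\cW$ be a class of objects of $\Qcoh\XX$. We call a sheaf $\G$ \emph{negative} if $\Ext^1(\G,\E)=0$ for all $\E\in\cW$. Negative sheaves are closed under direct sums and extensions, and under subsheaves since $\Ext^2=0$. We say that $\cW$ is \emph{bounded} if some coherent sheaf $\F$ of positive rank is negative. For any vector bundle $\G$ and large $m$, the sheaf $\mathcal{H}om(\G,\F)(m)$ is globally generated, so $\G(-m)$ embeds in a finite sum of copies of $\F$, and is therefore negative. In this section we assume that $\cW$ is bounded.

For a coherent $\cR$-module $\cG$ and $\E\in\Qcoh\XX$, define
\[
\cG*\E=p_{1*}\big(\cG\otimes_{p_2^{-1}\cH}p_2^{-1}\E\big)\in\Qcoh\XX ,
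\]
where $p_1,p_2$ are the projections of $X\times X$. Thus $\cH*\E=\E$ and $\cB*\E=\cB\otimes_\cH\E$. For $\cR_{ij}=\cH(i)\boxtimes\cH(-j)$ we have
\[
\cR_{ij}*\E=\cH(i)\otimes_K\Hom(\cH(j),\E),\qquad \cR_{ij}^\vee=\cR_{ji}.
\]
The K\"unneth formula gives
\begin{equation}\label{e:kunneth}
\Hom(\cR_{ij},\cR_{i'j'})=\Hom(\cH(i),\cH(i'))\otimes\Hom(\cH(j'),\cH(j)),
\end{equation}
and $(-)^\vee$ acts on morphisms by interchanging the two factors.

Call an $\cR$-module \emph{elementary} if it is a finite sum of modules $\cR_{ij}$ with $\cH(i)$ and $\cH(j)$ negative. Call it \emph{small} if it is a quotient of an elementary module and a locally split submodule of another. Small modules are locally projective.

\begin{pro}\label{p:small}
\textup{(i)} If $\cG$ is small, then $\cG*-$ commutes with direct sums, sends objects of $\cW$ to negative sheaves, and preserves short exact sequences with terms in $\cW$.

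\textup{(ii)} If $0\to\cG\to\cG'\to\cG''\to0$ is exact, $\cG$ is small, and $\cG''$ is small or is $\cH$ or $\cB$, then the sequence stays exact on applying $-*\E$ with $\E\in\cW$.
\end{pro}

\begin{proof}
We have $R^1p_{1*}(\cR_{ij}\otimes\E)=\cH(i)\otimes_K\Ext^1(\cH(j),\E)$, and $R^2p_{1*}$ vanishes on quasi-coherent sheaves. Hence $R^1p_{1*}(\cG\otimes\E)=0$ for $\cG$ small and $\E\in\cW$. Both exactness statements follow, because small modules, $\cH$ and $\cB$ are flat over $p_2^{-1}\cH$. Also $\cG*\E$ embeds in a direct sum of negative sheaves $\cH(i)$, so it is negative. The assertion about direct sums is clear.
\end{proof}

We now make the choices used in the main proofs. By ampleness, every coherent $\cR$-module is a quotient of a finite sum of modules $\cR_{ij}$. Put $\cG_0=\cR$ and $\cZ_1=\cI$, and choose exact sequences of locally projective modules
\begin{equation}\label{e:res}
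0\to\cZ_{k+1}\to\cG_k\to\cZ_k\to0\qquad(1\le k\le4)
\end{equation}
with each $\cG_k$ such a sum. The three sections $u_1^Nu_2^N$, $v_1^Nv_2^N$ and $u_1^Nv_2^N+v_1^Nu_2^N$ of $\OO(N,N)$ have no common zero on $X\times X$. Tensoring their Koszul complex with $\cI$ gives an exact sequence
\begin{equation}\label{e:C}
0\to\cC_3\to\cC_2\to\cC_1\to\cI\to0
\end{equation}
in which $\cC_k$ is a sum of copies of $\cI(-kN,-kN)$. By Serre vanishing we can take $N$ so large that $H^1(\mathcal{H}om_\cR(\cC_k,\cZ_{k+1}))=0$ for $k=1,2,3$. The identity of $\cI$ then lifts to a chain map $\cC_k\to\cG_k$ ($1\le k\le 3$).

We say that the frame is \emph{adapted} to $\cW$ if $\cH(1)$ is negative and these choices can be made so that the $\cG_k$ are elementary and the $\cZ_k$, $\cZ_k^\vee$, $\cC_k$ and $\cC_2/\cC_3$ are small.

Adapted frames exist. Start with a frame $\V=\V'\oplus\V'(1)$, where $\V'$ is a frame. By \eqref{e:koszul},
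\[
[\V'_p]=(1-m)[\V'_p(-m)]+m[\V'_p(1-m)],
\]
so $\V(-m)$ is a frame for every $m$, with suitable coefficients. Replacing $\V$ by $\V(-m)$ does not change $\cH$ or the $\cR$-modules just chosen, but $\cH(i)$ now corresponds to $\V(i-m)$. Any coherent locally projective module is a quotient of a finite sum of modules $\cR_{ij}$, and by duality a locally split submodule of one. Only finitely many $i,j$ are involved, so $\V(-m)$ is adapted for all large $m$.

\begin{pro}\label{p:nu}
For an adapted frame, the $\zeta$-connections on $\E\in\cW$ correspond to the morphisms $\nu:\cI^\vee*\E\to\E$ whose restriction to $\cR*\E=\cH\otimes_K\Gamma\E$ is $h\otimes e\mapsto hce$. A morphism $f:\E\to\E'$ respects connections $\nu,\nu'$ if and only if $f\nu=\nu'(\cI^\vee*f)$.
\end{pro}

\begin{proof}
Theorem~\ref{t:pushout} gives an exact sequence $0\to\cR\to\cH\oplus\cI^\vee\to\cB\to0$. By Proposition~\ref{p:small}, $\cB\otimes_\cH\E$ is therefore the pushout of $\E$ and $\cI^\vee*\E$ over $\cR*\E$, naturally in $\E$. Now use Proposition~\ref{p:retract}.
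\end{proof}

\section{Perpendicular categories}
Let $\cF$ be a set of coherent sheaves and $\cW=\cF^\perp$. Since $\Ext^2=0$, this subcategory is closed under kernels, cokernels and extensions \cite[Proposition 1.1]{GLperp}. It is closed under filtered colimits, and under products because $\Ext^1(\F,\prod\E_i)$ embeds in $\prod\Ext^1(\F,\E_i)$. A full subcategory of a locally finitely presentable category which is closed under limits and filtered colimits is reflective \cite[Theorem 2.48]{AR}. Thus the inclusion has a left adjoint $\ell:\Qcoh\XX\to\cW$.

\begin{pro}\label{p:module}
The category $\cW$ is equivalent to the category of all modules over an algebra if and only if it is bounded. In this case, if $\V$ is an adapted frame, $\bP=\ell\V$ and $A=\End(\bP)^{op}$, then $\Gamma:\cW\to\Mod(A)$ is an equivalence, under which coherent sheaves correspond to finite-dimensional modules.

If $\cF$ contains a sheaf of positive rank then $\cW$ is bounded. If in addition $\cF$ is finite, then $\V$ can be chosen so that $A$ is a finitely generated algebra.
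\end{pro}

\begin{proof}
Suppose that $\cW$ is bounded. On $\cW$ the functor $\Gamma=\Hom(\V,-)=\Hom(\bP,-)$ is exact and commutes with direct sums. Since $\V(1)$ is negative, \eqref{e:koszul} shows by induction that any map from $\V(-m)$, with $m\ge0$, to $\E\in\cW$ factors through a sum of copies of $\V$. The $\V(-m)$ generate $\Qcoh\XX$, so $\V\otimes_K\Gamma\E\to\E$ is onto. Thus $\bP$ is a compact projective generator of $\cW$, and $\E$ is coherent if and only if $\Gamma\E$ is finite-dimensional.

Conversely, suppose that $\cW$ has a projective generator $\bP$. Given $\E_m\in\cW$, take injective resolutions $0\to\E_m\to\mathbf I_m\to\mathbf J_m\to0$ in $\Qcoh\XX$. The image of $\prod\mathbf I_m\to\prod\mathbf J_m$ is injective, so it has an injective complement $\mathbf C$, and for any $\G$
\[
\prod\Ext^1(\G,\E_m)\cong\Ext^1\Big(\G,\prod\E_m\Big)\oplus\Hom(\G,\mathbf C).
\]
Taking $\G\in\cF$ gives $\mathbf C\in\cW$, and then $\G=\bP$ gives $\mathbf C=0$. If $\cW$ is not bounded, we can choose $\E_m$ and classes in $\Ext^1(\OO,\E_m)$ with nonzero pullback along $u^m:\OO(-m)\to\OO$. For $\E=\prod\E_m$ they give a class in $\Ext^1(\OO,\E)=H^1(X,E)$ with nonzero image in $\varinjlim H^1(X,E(m))$. This is impossible, as the limit is $H^1$ of $E$ on the affine set $u\neq0$.

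The members of $\cF$ are negative, so it remains to prove finite generation. We may assume that $\cF=\{\F\}$, and choose $\V$ so that there is an exact sequence $0\to\V\to\F^N\to\G\to0$. For a finitely generated subalgebra $A'\subseteq A$, let $\bP'$ be the image of $\V\otimes_K A'\to\bP$. These subsheaves have directed union $\bP$. Since $\Ext^1(\F,\V)$ is finite-dimensional and $\Ext^1(\F,\bP)=0$, we can choose $A'$ so that $\Ext^1(\F,\V)\to\Ext^1(\F,\bP')$ is zero. But
\[
\Ext^1(\F,\V)\otimes A'\to\Ext^1(\F,\bP')
\]
is a surjection of right $A'$-modules, so $\Ext^1(\F,\bP')=0$. As $\bP'\subseteq\bP$, it follows that $\bP'\in\cW$. The unit $\V\to\bP$ factors through $\bP'$, so $\bP'=\bP$. Now the right $A'$-module
\[
A=\Hom(\V,\bP)\cong\Ext^1(\G,\bP)
\]
is a quotient of $\Ext^1(\G,\V)\otimes A'$. Hence $A$ is finitely generated over $A'$, and so finitely generated as an algebra.
\end{proof}

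If $0\to\G'\to\G\to\G''\to0$ is exact and $\G''$ is negative, then it stays exact under $\Hom(-,\E)$ for all $\E\in\cW$, so $\ell$ sends it to a split exact sequence. Suppose that $\cW$ is bounded. If $\G$ is a negative vector bundle then $\Gamma\ell\G$ is a finitely generated projective $A$-module. Negative vector bundles are closed under subsheaves and extensions, and every coherent sheaf is a quotient of one, so their Grothendieck group is $K_0(\XX)$. Thus $[\G]\mapsto[\Gamma\ell\G]$ defines a map
\[
\ell_*:K\otimes_\Z K_0(\XX)\to K\otimes_\Z K_0(A).
\]

\section{Deformed preprojective algebras}
Let $A$ be an algebra and $\Omega^1A$ the kernel of multiplication $A\otimes A\to A$. One calls $A$ \emph{quasi-free} if $\Omega^1A$ is a projective bimodule. Writing $N^\vee$ for the bimodule $\Hom_{A^e}(N,A^e)$, we have $(\Omega^1A)^\vee=\Der(A,A\otimes A)$. The inclusion of $\Omega^1A$ corresponds to the derivation $\Delta(x)=x\otimes1-1\otimes x$. For $\lambda\in K\otimes_\Z K_0(A)$, the deformed preprojective algebra of \cite{CBconze} is
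\[
\Pi^\lambda(A)=T_A\Der(A,A\otimes A)/(\Delta-c),
\]
where $c\in A$ is any lift of the trace of $\lambda$ in $A/[A,A]$. The trace of $[Ae]$, for $e$ an idempotent, is the class of $e$.

\begin{thm}\label{t:perp}
Let $\cF$ be a set of coherent sheaves on $\XX$ such that $\cF^\perp$ is a module category, for example any set containing a nonzero vector bundle. Let $\Gamma:\cF^\perp\to\Mod(A)$ be the equivalence of Proposition~\ref{p:module}, and put $\lambda=\ell_*\xi$, with $\xi$ as in \eqref{e:xi}. Then $A$ is quasi-free, and $\Gamma$ lifts to an equivalence from the category of sheaves in $\cF^\perp$ with a $\zeta$-connection to $\Mod(\Pi^\lambda(A))$. Coherent sheaves correspond to finite-dimensional modules.
\end{thm}

\begin{proof}
For an $\cR$-module $\cG$ define the $A$-bimodule $L(\cG)=\Gamma\ell(\cG*\bP)$. By Proposition~\ref{p:small} and the exactness property of $\ell$, the functor $L$ preserves short exact sequences of small modules. Since $\cH*\bP=\bP$ is negative, it also preserves $0\to\cI\to\cR\to\cH\to0$. The map $L(\cR)\to L(\cH)$ is the multiplication $A\otimes A\to A$, so $L(\cI)=\Omega^1A$.

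If $\cH(i)$ is negative, let $P_i$ be the finitely generated projective module $\Gamma\ell\cH(i)$. For $\cR_{ij}$ elementary we have
\[
L(\cR_{ij})=P_i\otimes\Hom_A(P_j,A).
\]
This is a finitely generated projective bimodule, with dual $P_j\otimes\Hom_A(P_i,A)=L(\cR_{ji})$. By \eqref{e:kunneth}, the resulting isomorphism $L(\cG)^\vee\cong L(\cG^\vee)$ is natural for all morphisms between elementary modules.

Put $G_k=L(\cG_k)$ and $Z_k=L(\cZ_k)$. Applying $L$ to the sequences \eqref{e:res} and their duals gives exact sequences
\begin{gather*}
G_4\to G_3\to G_2\to G_1\to G_0\to A\to0,\\
0\to L(\cI^\vee)\to G_1^\vee\to G_2^\vee\to G_3^\vee\to G_4^\vee ,
\end{gather*}
in which the maps between the $G_k^\vee$ are dual to those between the $G_k$. Hence
\begin{equation}\label{e:der}
L(\cI^\vee)\cong(\Omega^1A)^\vee=\Der(A,A\otimes A),
\end{equation}
and $\Ext^k_{A^e}(A,A^e)=0$ for $k=2,3$. By naturality for $\cG_1\to\cG_0$, the map $L(\cR)\to L(\cI^\vee)$ sends $1\otimes1$ to $\Delta$.

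The image of \eqref{e:C} under $L$ is exact, and it has a chain map, equal to the identity on $Z_1$, to the exact sequence
\[
0\to Z_4\to G_3\to G_2\to G_1\to Z_1\to0 .
\]
The term mapping to $Z_4$ is zero, so the class of this sequence in $\Ext^3_{A^e}(Z_1,Z_4)\cong\Ext^1_{A^e}(Z_3,Z_4)$ vanishes. Thus $Z_3$ is a summand of $G_3$. Now $\Ext^1_{A^e}(Z_2,Z_3)=\Ext^3_{A^e}(A,Z_3)=0$, so $Z_2$ is a summand of $G_2$. Likewise $\Ext^1_{A^e}(Z_1,Z_2)=\Ext^2_{A^e}(A,Z_2)=0$, so $Z_1=\Omega^1A$ is a summand of $G_1$. Hence $A$ is quasi-free.

For small $\cG$, the functor $\E\mapsto\Gamma\ell(\cG*\E)$ on $\cF^\perp$ is right exact and commutes with direct sums. It is therefore isomorphic to $L(\cG)\otimes_A\Gamma\E$, naturally in $\cG$. By adjunction and \eqref{e:der}, the maps $\nu$ of Proposition~\ref{p:nu} correspond to the $A$-module maps
\[
\Der(A,A\otimes A)\otimes_A\Gamma\E\to\Gamma\E
\]
which send $\Delta\otimes e$ to $ce$, and this is compatible with morphisms. Here $c$ acts through its image $\sum_pc_pe_p$ in $A$, where $e_p$ is the idempotent with $Ae_p=\Gamma\ell\V_p$. This element lifts the trace of $\ell_*\xi$. Thus these maps are exactly the extensions of the $A$-module structure on $\Gamma\E$ to a $\Pi^\lambda(A)$-module structure.
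\end{proof}

We turn to quivers. Let $Q$ be a quiver, possibly infinite, with finitely many arrows between any two vertices, and let $\lambda_i\in K$ for each vertex $i$. As in \cite{CBH}, a finite-dimensional representation of $\Pi^\lambda(Q)$ is a representation $M$ of $Q$ of finite total dimension, together with maps $M_{\alpha^*}:M_j\to M_i$ for the arrows $\alpha:i\to j$, such that
\begin{equation}\label{e:pp}
\sum_\alpha(M_\alpha M_{\alpha^*}-M_{\alpha^*}M_\alpha)=\sum_i\lambda_i1_{M_i}.
\end{equation}
A full subcategory of $\Coh\XX$ is \emph{wide} if it is closed under kernels, cokernels and extensions.

\begin{thm}\label{t:wide}
Let $\cW$ be a wide subcategory of $\Coh\XX$ which is a length category, with simple objects $\bS_i$. Let $Q$ be the quiver with $\dim\Ext^1(\bS_i,\bS_j)$ arrows from $i$ to $j$, and put $\lambda_i=\deg_\zeta\bS_i$. Then the category of sheaves in $\cW$ with a $\zeta$-connection is equivalent to the category of finite-dimensional representations of $\Pi^\lambda(Q)$ whose restriction to $Q$ is nilpotent. Forgetting the connection corresponds to restriction to $Q$.
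\end{thm}

\begin{proof}
The $\bS_i$ have endomorphism ring $K$, no nonzero maps between distinct ones, and no higher extensions. By \cite[Theorem B]{E}, it follows that there is an equivalence $\Phi$ from the finite-dimensional nilpotent representations of $Q$ to $\cW$, sending the simple representation at $i$ to $\bS_i$.

The class $\cW$ is bounded. If all $\bS_i$ are torsion then $\OO$ is negative. Otherwise one of them, say $\bS$, is a vector bundle. Any nonzero map $\bS_i\to\bS$ is onto, so $\Hom(\bS_i,\bS(-1))=0$ for all $i$, and $\bS(-1)(-\oom)$ is negative by Serre duality. We may therefore fix an adapted frame.

For $\E,\E'\in\cW$, apply $\Hom(-,\E)$ to $0\to\cI*\E'\to\cR*\E'\to\E'\to0$. We get a map of finite-dimensional spaces
\[
d:C^0(\E',\E)=\Hom_K(\Gamma\E',\Gamma\E)\to C^1(\E',\E)=\Hom(\cI*\E',\E)
\]
with kernel $\Hom(\E',\E)$ and cokernel $\Ext^1(\E',\E)$. For $\cG$ elementary there is an isomorphism
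\[
\Hom(\cG^\vee*\E,\E')\cong\Hom(\cG*\E',\E)^*.
\]
Indeed, for $\cR_{ij}$ it is the trace pairing on linear maps in the two directions between $\Hom(\cH(i),\E)$ and $\Hom(\cH(j),\E')$. It is natural in $\E$ and $\E'$, and by \eqref{e:kunneth} in $\cG$. By Proposition~\ref{p:small} both sides preserve short exact sequences of small modules with small duals. Taking cokernels for $\cG_2\to\cG_1$, we obtain the same isomorphism for $\cG=\cI$, compatibly with $\cI\to\cR$.

Proposition~\ref{p:nu} now reads as follows. A $\zeta$-connection on $\E$ is a linear form $\nu$ on $C^1(\E,\E)$ with
\begin{equation}\label{e:form}
\nu(d\theta)=\tr(c\theta)\qquad(\theta\in C^0(\E,\E)).
\end{equation}
A morphism $f:\E\to\E'$ respects $\nu$ and $\nu'$ if and only if $\nu(f^*x)=\nu'(f_*x)$ for all $x\in C^1(\E',\E)$.

Any exact functor $T$ from finite-dimensional nilpotent representations to finite-dimensional vector spaces has the form $M\mapsto\bigoplus_iT_i\otimes M_i$, where $T_i$ is its value on the $i$th simple. To see this, note that $M\mapsto M_i$ is pro-represented by the finite-dimensional nilpotent quotients $Y$ of the projective representation at $i$. A basis of $T_i$ lifts to $\varprojlim T(Y)$, since inverse limits of finite-dimensional spaces are exact. The lifts define a natural map $\bigoplus_i T_i\otimes M_i\to T(M)$, which is invertible on simples, and so for all $M$. Applying this to the functors $\Hom(\V_p,\Phi(-))$ gives
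\[
\Gamma\Phi(M)\cong\bigoplus_i\Gamma\bS_i\otimes M_i ,
\]
with $c$ acting on the first factors. Its trace on $\Gamma\bS_i$ is $\sum_pc_p\langle\V_p,\bS_i\rangle=\lambda_i$.

Let $\E=\Phi(M)$ and $\E'=\Phi(M')$. The spaces $\Hom(M',M)$ and $\Ext^1(M',M)$ are the kernel and cokernel of
\[
d:C^0_Q=\bigoplus_i\Hom_K(M'_i,M_i)\to C^1_Q=\bigoplus_{\alpha:i\to j}\Hom_K(M'_i,M_j),
\]
where $(d\theta)_\alpha=M_\alpha\theta_i-\theta_jM'_\alpha$. We define maps $\iota^k:C^k_Q\to C^k(\E',\E)$. Put $\iota^0(\theta)=\bigoplus_i1\otimes\theta_i$. An element $x\in C^1_Q$ gives an extension $Y_x$ of $M'$ by $M$, on the spaces $M_i\oplus M'_i$, with $\alpha$ acting as $\left(\begin{smallmatrix}M_\alpha&x_\alpha\\0&M'_\alpha\end{smallmatrix}\right)$. The inclusions of the $M'_i$ give a linear map $\Gamma\E'\to\Gamma\Phi(Y_x)$, and so a lifting $\cR*\E'\to\Phi(Y_x)$ of $\cR*\E'\to\E'$. Let $\iota^1(x):\cI*\E'\to\E$ be its restriction.

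The map $\iota^1$ is natural in $M$ and $M'$. It is linear, by naturality for scalar multiplication on $M$ and for the projections and the sum map $M\oplus M\to M$. If $x=d\theta$ then $(-\theta,1):M'\to Y_x$ is a homomorphism, which shows that $\iota^1d=d\iota^0$. On kernels and cokernels, $\iota$ induces the maps on $\Hom$ and $\Ext^1$ given by $\Phi$, and these are bijective. Therefore $C^1(\E',\E)$ is the pushout of $C^0(\E',\E)$ and $C^1_Q$ over $C^0_Q$.

Taking $M'=M$, the forms $\nu$ satisfying \eqref{e:form} thus correspond to the forms $\nu_Q=\nu\iota^1$ on $C^1_Q$ satisfying
\[
\nu_Q(d\theta)=\tr(c\,\iota^0(\theta))=\sum_i\lambda_i\tr\theta_i .
\]
Write $\nu_Q(x)=-\sum_\alpha\tr(x_\alpha M_{\alpha^*})$, for unique maps $M_{\alpha^*}$. Then this condition is exactly \eqref{e:pp}.

Finally, let $f:M\to M'$ be a homomorphism, and let $\nu,\nu'$ be connections. The form $\nu f^*-\nu'f_*$ vanishes on $dC^0(\E',\E)$, since $\Gamma\Phi(f)$ commutes with $c$. Hence it is zero if and only if it vanishes on $\iota^1(C^1_Q)$. This happens if and only if $f_iM_{\alpha^*}=M'_{\alpha^*}f_j$ for all $\alpha:i\to j$, as required.
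\end{proof}

If $\cW$ is the category of finite-dimensional modules for a finite-dimensional hereditary algebra, then $Q$ is finite without oriented cycles, and nilpotence is automatic. This gives \cite[Theorem 5.1]{CBcw} with no condition on projective-injective modules, and with $\lambda$ determined. For example, for $X=\PP^1$ and $\F=\OO_{\PP^1}(1)$, the simple objects are $\OO$ and the $\bS_{as}$ with $0<s<w_a$. One obtains the star-shaped quiver with weights $\sum_a\zeta_{a1}$ and $\zeta_{a,s+1}-\zeta_{as}$, which agree up to an overall sign with those of \cite{CBadd}.

Few wide subcategories are left out. By \cite[Theorem D]{E}, one which is not a length category is the perpendicular category in $\Coh\XX$ of an exceptional collection of torsion sheaves. In particular, when all the weights are $1$, Theorem~\ref{t:wide} applies to every wide subcategory other than $\Coh X$ itself.

\end{document}
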